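\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[parfill]{parskip}
\usepackage[margin=1.05in]{geometry}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\ep{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\mc}{\mathcal}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\limsp}{\mathcal{J}}
\newcommand{\sol}{\mathcal{S}}
\newcommand{\sh}{\hat\sigma}
\newcommand{\aeq}{\sim_\mathrm{ae}}
\newcommand{\mean}[1]{\langle #1\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
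\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Self-similar tiling semigroups and expanding homeomorphisms]{Self-similar tiling semigroups and expanding homeomorphisms of tiling spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{aperiodic tilings; self-similar semigroups; limit solenoid; tiling cohomology}
\subjclass[2020]{Primary: 37B52; Secondary: 20M18; 52C22}

\begin{document}

\begin{abstract}
Walton and Whittaker proved that the tiling semigroup of a substitution tiling is self-similar and contracting, with the tiling space as its limit solenoid. We determine exactly when this conclusion holds. For a nonperiodic FLC tiling space it is equivalent to the existence of a self-homeomorphism which expands the leaves. For repetitive tilings it is also equivalent to the semigroup being contracting and recurrent, and the limit space can then be realised as the Anderson--Putnam complex of a curvilinear inflation. The inflation can be made linear precisely when a cohomological obstruction vanishes, as it always does in dimension one. In every higher dimension we construct an example which is not homeomorphic to any self-affine FLC tiling space.
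\end{abstract}

\maketitle

\section{Introduction}

This paper identifies the aperiodic tilings whose tiling space can be rebuilt from a self-similarity of their tiling semigroup. A tiling of $\R^d$ with finite local complexity (FLC) determines a compact foliated space $\Om$, its \emph{tiling space} \cite{Sadun}. It also determines Kellendonk's inverse semigroup $\TT$ of partial translations, which acts on a transversal of $\Om$ \cite{Kel,KL}. When the tiling comes from a substitution, Anderson and Putnam \cite{AP} describe $\Om$ as an inverse limit of copies of a single complex, glued together from the prototiles.

Self-similar inverse semigroups originate in work of Bartholdi, Grigorchuk and Nekrashevych \cite{BGN}. Nekrashevych \cite{Nek} related the contracting ones to Smale spaces through their limit solenoids; see \cite{NekSurvey} for a recent account. Walton and Whittaker \cite{WW} brought Kellendonk's semigroup into this theory. They start from a recognisable FLC stone inflation which has linear expansion and forces the border. They prove that $\TT$ is self-similar and contracting, that its limit space is the Anderson--Putnam complex, and that the inverse limit of the limit space is $\Om$. This raises two questions. For which tilings does the conclusion hold? And does it characterise substitution tilings, at least up to homeomorphism of their tiling spaces?

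Our main result, Theorem \ref{thm: main}, answers the first question. For a nonperiodic FLC tiling space $\Om$, the semigroup $\TT$ has a contracting self-similar structure with limit solenoid homeomorphic to $\Om$ if and only if $\Om$ has a self-homeomorphism which expands its leaves. This condition is purely topological: the homeomorphism need not be linear, smooth or given by a local rule. For repetitive tilings there is also an algebraic criterion, namely that $\TT$ has a contracting structure which is \emph{recurrent}, in the sense familiar from self-similar groups. The limit solenoid of every such structure is $\Om$, and the structure can be chosen so that its limit space is the Anderson--Putnam complex of an inflation with curvilinear expansion maps. Example \ref{ex: toeplitz} shows that recurrence cannot be omitted. We do not know whether the algebraic criterion is valid without repetitivity.

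For repetitive tilings, the answer to the second question is yes when $d=1$ and no for every $d\geq2$. In Theorem \ref{thm: linear} we show that the inflation can be made linear exactly when the Ruelle--Sullivan map on first cohomology splits equivariantly. It does so whenever all eigenvalues of the large-scale expansion have the same modulus. In Theorem \ref{thm: counter} we construct, for each $d\geq 2$, a repetitive tiling by coloured unit cubes which satisfies the conclusion of Walton and Whittaker, although its tiling space is not homeomorphic to any self-affine FLC tiling space.

Several of our tools have precedents. Passing from hyperbolic dynamics to a contracting semigroup is the theme of \cite{Nek}, and was carried out by Yi \cite{Yi} for the solenoids of Wieler \cite{Wie}; here the semigroup is prescribed in advance. The smoothing of cocycles and the associated shape changes come from \cite{CS,KP,JS}. Our construction of tiles adapts the method of Priebe and Solomyak \cite{PS,Sol} to nonlinear maps. The use of complexity to distinguish tiling spaces is due to Julien \cite{Jul}, although we need a version for eccentric ellipsoids. In dimension one, closely related characterisations of substitutions are known from Williams' theory of solenoids \cite{Wil} and from the self-induced systems of Durand, Ormes and Petite \cite{DOP}.

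Section \ref{sec: tilings} fixes notation and collects facts on homeomorphisms and cocycles. Section \ref{sec: ss} passes between self-similar structures and expanding homeomorphisms. Section \ref{sec: limit} treats the limit space and ends with the main theorem. Linearisation is the subject of Section \ref{sec: linear}, and the two counterexamples occupy Section \ref{sec: examples}.

\section{Nonperiodic tiling spaces and their homeomorphisms}\label{sec: tilings}

Tiles are translates of finitely many labelled \textbf{prototiles}. Each prototile is a compact, not necessarily connected, subset of $\R^d$ which is the closure of its interior, and it has a marked interior point called its \textbf{puncture}. We write $B_r$ for the closed ball of radius $r$ about $0$, and $T\sqcap E$ for the set of tiles of $T$ meeting $E$. We write $T\equiv_rT'$ when $T\sqcap B_r=T'\sqcap B_r$.

\begin{definition}
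A \textbf{tiling space} is a non-empty, translation invariant set $\Om$ of nonperiodic tilings of $\R^d$ which is closed in the usual tiling topology and has FLC: for each $r$ there are finitely many patches $T\sqcap B_r$, $T\in\Om$, up to translation. Its \textbf{leaves} are the translation orbits, and $\Om$ is \textbf{repetitive} if every leaf is dense. The \textbf{discrete hull} $X\subset\Om$ consists of the tilings with a puncture at the origin.
\end{definition}

Each leaf is an affine space. If $z'=z+v$ we write $z'-z=v$, and we set $|z'-z|=\infty$ for tilings in different leaves. The following facts are standard \cite{Sadun,JS}.
\begin{enumerate}
\item[(F1)] The spaces $\Om$ and $X$ are compact, and the classes of the relations $\equiv_r$ form a clopen basis of $X$. The map $X\times\R^d\to\Om$, $(T,v)\mapsto T+v$, is a surjective local homeomorphism. In particular, a connected subset of $\Om$ of small diameter lies in a small ball of one leaf.
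\item[(F2)] For some $\rho>0$ the set $X$ is $\rho$-dense in every leaf. Every ball contains only finitely many vectors $T'-T$ with $T,T'\in X$, and each set $X\cap(X-v)$ is clopen in $X$.
\item[(F3)] For each $R$ there is $r$ such that, for $T,T'\in X$, the conditions $T\equiv_rT'$ and $|T-T'|\leq R$ force $T=T'$.
\item[(F4)] A homeomorphism $H$ of tiling spaces maps leaves onto leaves, and $H(z+v)-H(z)$ is continuous in $(z,v)$. Hence $H$ is uniformly continuous and coarsely Lipschitz along leaves.
\end{enumerate}
A \textbf{chain} is a finite sequence in $X$ whose consecutive terms are at most $3\rho$ apart. By (F2), any path in a leaf between points of $X$ is followed to within $\rho$ by a chain with the same endpoints. Two tiling spaces are \textbf{MLD} if there is a bijection between them which commutes with translations and is given by a local rule in both directions.

\subsection{The tiling semigroup}
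The \textbf{tiling semigroup} $\TT$ consists of a zero and the translation classes $[b,P,a]$ of finite connected patches $P$ of $\Om$ with marked tiles $a,b\in P$. Place $P$ with the puncture of $a$ at the origin. Then $[b,P,a]$ acts on the clopen set $\{T\in X\mid P\subset T\}$ by the translation which brings the puncture of $b$ to the origin, and products act by composition. Taking $P=T\sqcap B_r$ with $r$ large gives the only property of $\TT$ that we need.
\begin{enumerate}
\item[(F5)] Translation by $v$, restricted to a clopen subset of $X\cap(X-v)$, is a finite disjoint union of maps given by elements of $\TT$.
\end{enumerate}
The groupoid of the action is $\GG=\{(T,T')\in X^2\mid |T-T'|<\infty\}$, topologised by the embedding $(T,T')\mapsto(T,T'-T)$ into $X\times\R^d$.

\subsection{Morphisms and expanding homeomorphisms}
Let $\Om'$ be another tiling space in $\R^d$, with discrete hull $X'$. A \textbf{morphism} is a local homeomorphism $\kappa\colon X\to X'$ for which $\kappa T'-\kappa T$ is defined and locally constant on $\GG$. Agreement of two tilings can be pulled back through a morphism along chains.

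\begin{lemma}\label{lem: continuation}
For every morphism $\kappa$ there is $r$ with the following property. Let $T\equiv_rT'$ in $X$, let $T+v_0,\dots,T+v_n$ be a chain with $v_0=0$, and put $u_i=\kappa(T+v_i)-\kappa T$. If $\kappa T+u_i\equiv_r\kappa T'+u_i$ for all $i$, then $T+v_i\equiv_1T'+v_i$ for all $i$.
\end{lemma}

\begin{proof}
Choose $r_1\geq1$ so that $\kappa$ is injective on each class of $\equiv_{r_1}$, and so that the class of $S\in X$ determines the vectors $\kappa(S+v)-\kappa S$ for $|v|\leq3\rho$. Put $r_0=r_1+3\rho$. By compactness there is $r\geq r_0$ such that $S\equiv_{r_1}S'$ and $\kappa S\equiv_r\kappa S'$ imply $S\equiv_{r_0}S'$.

Suppose inductively that $T+v_i\equiv_{r_0}T'+v_i$ and $\kappa(T'+v_i)=\kappa T'+u_i$. Then $T+v_{i+1}\equiv_{r_1}T'+v_{i+1}$ and $\kappa(T'+v_{i+1})=\kappa T'+u_{i+1}$. The hypothesis and the choice of $r$ improve $r_1$ to $r_0$, completing the induction.
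\end{proof}

A \textbf{discretisation} of a homeomorphism $H\colon\Om\to\Om'$ is a map $\kappa\colon X\to X'$ for which the vector $H(T)-\kappa T$ is defined and continuous in $T$. By (F4), discretisations compose to give discretisations. By (F2), two discretisations of $H$ differ by a locally constant vector.

\begin{lemma}\label{lem: discretise}
Every homeomorphism of tiling spaces has a discretisation, and every discretisation is a morphism.
\end{lemma}

\begin{proof}
As $X$ is compact and zero-dimensional, $H|_X$ lifts through the local homeomorphism $X'\times\R^d\to\Om'$. This gives a discretisation. For any discretisation $\kappa$, the vector $\kappa T'-\kappa T$ is continuous on $\GG$ by (F4), hence locally constant by (F2).

If $T,T'$ are close and $\kappa T=\kappa T'$, then $|H(T)-H(T')|$ is small. So $|T-T'|$ is small, and $T=T'$. Thus $\kappa$ is locally injective. Finally, let $U\subset X$ be a small clopen set and $B$ a small open ball about $0$. The open set $H(U+B)$ lies in one product chart. Each $H(T+B)$ is connected, so the projection of $H(U+B)$ to the transversal factor is $\kappa(U)$. Hence $\kappa$ is open.
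\end{proof}

\begin{definition}
For a homeomorphism $\Phi$ of $\Om$ put
\[
\delta_n(R)\coloneqq\sup\{|\Phi^{-n}z-\Phi^{-n}z'| \mid z,z'\in\Om,\ |z-z'|\leq R\}.
\]
We call $\Phi$ \textbf{expanding} if $\delta_n(R)\to0$ for some, equivalently every, $R>0$. A \textbf{parent map} for $\Phi$ is a discretisation $\sigma$ of $\Phi^{-1}$. We call $\Phi$ \textbf{local} if, for each $R$, the function $v\mapsto\Phi^{-1}(T+v)-\sigma T$ on $B_R$ is locally constant in $T\in X$.
\end{definition}

By (F4), being expanding is invariant under topological conjugacy. Locality does not depend on the parent map and passes to powers. Every recognisable FLC substitution with linear expansion is a local expanding homeomorphism, whether or not it is a stone inflation or forces the border. The same holds for the more general linear substitutions on tiling spaces studied in \cite{Wal}.

\subsection{Cocycles}
A \textbf{cocycle} is a locally constant vector-valued function $a$ on $\GG$ with $a(T,T'')=a(T,T')+a(T',T'')$. It is determined by its values on steps of chains. A \textbf{coboundary} has the form $\partial b(T,T')=b(T')-b(T)$ with $b$ locally constant on $X$. Let $H^1$ be the space of real cocycles modulo coboundaries.

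A homeomorphism $H$ induces a map $H^*$ on classes, by pulling back along a discretisation. Two discretisations $\kappa,\kappa'$ give cocycles differing by the coboundary of $T\mapsto a(\kappa T,\kappa'T)$, so $H^*$ is well defined, functorial and invertible. The mean in the next lemma is the Ruelle--Sullivan map of \cite{KP}, and the averaging argument is as in \cite{JS}.

\begin{lemma}\label{lem: smooth}
Let $\Om$ be uniquely ergodic and let $a$ be a cocycle. There is a linear map $\mean a$, the \textbf{mean} of $a$, with $a(T,T+v)=\mean av+o(|v|)$ uniformly. For each $\ep>0$ there is a function $F$ on $X\times\R^d$ such that
\begin{enumerate}
\item $F(T,v+v')=a(T,T+v)+F(T+v,v')$ whenever $T+v\in X$;
\item the restriction of $F(T,\cdot)$ to any ball is locally constant in $T$;
\item $v\mapsto F(T,v)-\mean av$ is $\ep$-Lipschitz.
\end{enumerate}
For a morphism $\kappa$, the mean of the cocycle $\kappa T'-\kappa T$ is invertible.
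\end{lemma}

\begin{proof}
Take a smooth, compactly supported $\chi\geq0$ which is positive on $B_\rho$. Normalising the functions $\chi(z-S)$ gives a partition of unity $(\chi_S)_{S\in X}$ on each leaf. The function $F_0(T,v)=\sum_S\chi_S(T+v)a(T,S)$ satisfies (1) and (2). Its derivative in $v$ is $D(T+v)$ for a continuous function $D$ on $\Om$. Let $\mean a$ be the integral of $D$ against the invariant measure.

Let $F_R(T,v)$ be the average of $F_0(T,\cdot)$ over $v+B_R$. It satisfies (1) and (2), and its derivative is the average of $D$ over $T+v+B_R$. By unique ergodicity this tends uniformly to $\mean a$, giving (3) for large $R$. Since $D$ is bounded, for $R\geq1$ we also obtain
\begin{equation}\label{eq: deviation}
|a(T,T+v)-\mean av|\leq CR+|v|\sup_{z\in\Om}\Big\|\frac1{\vol B_R}\int_{B_R}D(z+u)\,du-\mean a\Big\|,
\end{equation}
with $C$ independent of $R$. This proves the first claim.

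If the mean of $\kappa T'-\kappa T$ were singular, $\kappa$ would map the points of $X$ in $T+B_R$ into a set of $o(R^d)$ points. This is impossible, because the fibres of $\kappa$ have bounded size.
\end{proof}

\section{Self-similarity of tiling semigroups}\label{sec: ss}

Consider a finite graph with source and range maps $\mathrm s,\mathrm r$, in which every vertex is the range of an edge. Its \textbf{Markov chain} is $\FF=\{e_0e_1\cdots\mid\mathrm s(e_i)=\mathrm r(e_{i+1})\}$, with left shift $\sigma$. The \textbf{type} of a path is the vertex $\mathrm r(e_0)$. We write $u\FF$ for the set of paths beginning with a finite path $u$.

\begin{definition}\label{def: ss}
A \textbf{self-similar structure} on $\TT$ is a homeomorphic identification of $X$ with a Markov chain $\FF$ such that the following holds. For each $g\in\TT$ and edge $e$ there are finitely many edges $f_i$ and elements $h_i\in\TT$ with
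\[
e\FF\cap\dom g=\bigsqcup_i e\dom h_i,\qquad g\cdot ew=f_i(h_i\cdot w)\quad\text{for }w\in\dom h_i.
\]
It is \textbf{contracting} if there is a finite set $\mc N\subset\TT$ such that, for each $g\in\TT$, there is $k\geq1$ for which every $w\in\dom g$ satisfies $\sigma^k(g\cdot w)=h\cdot\sigma^kw$ with some $h\in\mc N$. It is \textbf{recurrent} if, for all $h\in\TT$ and edges $e,f$, the partial map $ew\mapsto f(h\cdot w)$ is a finite union of maps given by elements of $\TT$.
\end{definition}

The first two notions are those of \cite{BGN,WW}. The third is the analogue of a recurrent, or self-replicating, group \cite{NekBook}. All three can be read off from $\sigma$.

\begin{lemma}\label{lem: dictionary}
An identification $X=\FF$ is a self-similar structure if and only if $\sigma$ is a morphism. The structure is contracting if and only if
\begin{enumerate}
\item[(C)] there is $R_0$ such that, for every $R$ and all sufficiently large $n$, the inequality $|T-T'|\leq R$ implies $|\sigma^nT-\sigma^nT'|\leq R_0$.
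\end{enumerate}
It is recurrent if and only if
\begin{enumerate}
\item[(R)] for every $R$ there is $R'$ such that $|\sigma T-\sigma T'|\leq R$ implies $|T-T'|\leq R'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The shift is always a local homeomorphism. In a self-similar structure, $\sigma(g\cdot T)-\sigma T$ equals the translation vector of $h_i$ on $e\dom h_i$, so $\sigma$ is a morphism. Conversely, if $\sigma$ is a morphism, partition $e\FF\cap\dom g$ into clopen sets on which this vector and the first edge of $g\cdot T$ are constant. Then apply (F5) to their images under $\sigma$.

By (F2) and (F5), the pairs with $|T-T'|\leq R$ are covered by the graphs of finitely many elements of $\TT$. So (C) implies contraction. In a contracting structure, the images of such a pair under powers of $\sigma$ reach the graph of an element of $\mc N$ in bounded time. They then return to such graphs at intervals bounded in terms of $\mc N$ alone. In between, their distance is bounded in terms of $\mc N$, because $\sigma$ is a morphism. This gives (C).

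The same finite covering shows that recurrence implies (R). Under (R), the map $ew\mapsto f(h\cdot w)$ is continuous on a clopen set and has bounded displacement. The displacement takes finitely many values, on closed and hence clopen sets, so (F5) applies.
\end{proof}

Given (C), cut a segment into pieces of length at most $2R_0$ and take $R=2R_0+2\rho$. This yields $k$ such that
\begin{equation}\label{eq: coarse}
|\sigma^kT-\sigma^kT'|\leq\tfrac12|T-T'|+R_0\qquad\text{on }\GG.
\end{equation}
The next result shows that the Markov chain need not be supplied in advance.

\begin{proposition}\label{prop: markov}
Every morphism $\sigma\colon X\to X$ satisfying \textup{(C)} is the shift of a contracting self-similar structure.
\end{proposition}

\begin{proof}
Put $\kappa=\sigma^k$, with $k$ as in \eqref{eq: coarse}, and take $r$ from Lemma \ref{lem: continuation}. Suppose that $T\equiv_rT'$ and $\kappa T\equiv_R\kappa T'$. A chain following the segment from $T$ to $T+v$ has $|u_i|\leq(|v|+\rho)/2+R_0$, so the lemma applies if this bound is at most $R-r$. Hence $T\equiv_{2R-C}T'$, with $C$ independent of $R$.

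Fix $R=\max(r,C+1)$. If $\kappa^nT\equiv_R\kappa^nT'$ for all $n\geq0$, then induction on $j$ gives $\kappa^nT\equiv_{R+j}\kappa^nT'$ for all $n$ and $j$, so $T=T'$. Thus itineraries through the classes of $\equiv_R$ identify $(X,\sigma)$ with a one-sided subshift.

The shift is open, so this subshift has finite type \cite{Parry}. Indeed, the images of the one-letter cylinders are clopen, so whether a letter may be prepended to a point depends on only boundedly many of its letters. A higher block presentation now makes $X$ a Markov chain, and Lemma \ref{lem: dictionary} applies.
\end{proof}

Passing to still longer blocks does not change $\sigma$. So we may always arrange that finitely many given locally constant functions on $X$ depend only on the type.

\begin{theorem}\label{thm: parent}
Every parent map $\sigma$ of an expanding homeomorphism $\Phi$ is the shift of a recurrent contracting self-similar structure on $\TT$. There is a constant $C$ with
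\begin{equation}\label{eq: shadow}
|\Phi^{-n}T-\sigma^nT|\leq C\qquad\text{for all }T\in X,\ n\geq0.
\end{equation}
\end{theorem}

\begin{proof}
The numbers $C_n=\sup_T|\Phi^{-n}T-\sigma^nT|$ are finite. Choose $k$ with $\delta_k(1)\leq1/2$. Then $C_{n+k}\leq\delta_k(C_n)+C_k\leq(C_n+1)/2+C_k$, which proves \eqref{eq: shadow}. It follows that $|\sigma^nT-\sigma^nT'|\leq2C+\delta_n(|T-T'|)$, giving (C). Condition (R) follows from \eqref{eq: shadow} and (F4) for $\Phi$. Now apply Lemma \ref{lem: discretise}, Proposition \ref{prop: markov} and Lemma \ref{lem: dictionary}.
\end{proof}

For repetitive tilings this has a converse.

\begin{theorem}\label{thm: realise}
Let $\Om$ be repetitive, and let $\sigma$ be the shift of a recurrent contracting self-similar structure on $\TT$. Then $\Om$ is uniquely ergodic, and $\sigma$ is a parent map of a local expanding homeomorphism.
\end{theorem}

\begin{proof}
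Up to normalisation, invariant measures on $\Om$ correspond to $\TT$-invariant probability measures $\mu$ on $X$. By repetitivity and compactness there is $K$ such that, for each vertex $p$, the space $X$ is covered by the domains of $K$ elements $h\in\TT$ whose ranges consist of paths of type $p$.

Let $u,u'$ be finite paths of the same length, and let $p$ be the source of $u$. The corresponding $K$ maps $u'w\mapsto u(h\cdot w)$ have domains covering $u'\FF$. By iterating (R), they are piecewise translations, so they preserve $\mu$. Hence $\mu(u'\FF)\leq K\mu(u\FF)$. If there are $N_n$ paths of length $n$, each therefore has measure between $1/(KN_n)$ and $K/N_n$. So any two invariant measures are equivalent, and there is only one ergodic measure.

Let $M$ be the mean of the cocycle $\sigma T'-\sigma T$. It is invertible by Lemma \ref{lem: smooth}, and $\|M^k\|\leq1/2$ by \eqref{eq: coarse}. Choose a norm in which $\|M\|<1$. Take $F$ from Lemma \ref{lem: smooth}, with Lipschitz constant $\ep<\min(1-\|M\|,\|M^{-1}\|^{-1})$ in this norm, and define
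\[
\Psi(T+v)\coloneqq\sigma T+F(T,v).
\]
By properties (1) and (2) of $F$, this is a well-defined continuous self-map of $\Om$. By (3), it maps each leaf bijectively onto a leaf and is a uniform contraction along leaves. By (R), distinct leaves have distinct images. The image of $\Psi$ is a closed union of leaves, hence all of $\Om$. So $\Phi=\Psi^{-1}$ is an expanding homeomorphism with parent map $\sigma$, and it is local by (2).
\end{proof}

\section{The limit space}\label{sec: limit}

Fix a contracting self-similar structure on $\TT$, with $R_0$ as in (C). Let $\FF^-$ and $\FF_\Z$ be the spaces of left-infinite and bi-infinite paths. For $w\in\FF_\Z$ and $n\in\Z$ write
\[
w^{(n)}=w_{-n}w_{-n+1}\cdots\in X,\qquad w_{<n}=\cdots w_{n-2}w_{n-1}\in\FF^-.
\]
Let $\sh$ denote both the deletion of the last edge on $\FF^-$ and the shift $(\sh w)_i=w_{i-1}$ on $\FF_\Z$.

\begin{definition}[{\cite{WW}}]
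For $x,y\in\FF^-$, write $x\aeq y$ if there are $w\in\FF$ and a sequence $(g_n)$ in a finite subset of $\TT$ such that $g_n\cdot(x_{-n}\cdots x_{-1}w)$ begins with $y_{-n}\cdots y_{-1}$ for every $n$. Let $\sim$ be the equivalence relation generated by $\aeq$. The \textbf{limit space} is $\limsp=\FF^-/{\sim}$, and the \textbf{limit solenoid} is $\varprojlim(\limsp,\sh)$.
\end{definition}

There is also a two-sided construction \cite{BGN,Nek}. For $w,w'\in\FF_\Z$ write $w\approx w'$ if $\sup_{n\geq0}|w^{(n)}-w'^{(n)}|<\infty$. By (C), this holds if and only if $|w^{(n)}-w'^{(n)}|\leq R_0$ for all $n\in\Z$. So $\approx$ is a closed, shift invariant equivalence relation, and $\sol\coloneqq\FF_\Z/{\approx}$ is compact and metrisable. Moreover,
\begin{equation}\label{eq: ae}
x\aeq y\quad\Longleftrightarrow\quad xw\approx yw'\ \text{ for some }w,w'\in\FF.
\end{equation}
The implication from right to left follows from (F5). For the other, let $w'$ be a limit point of the tails $\sigma^n(g_n\cdot x_{-n}\cdots x_{-1}w)$ and apply (C).

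The two constructions always agree. Some care is needed, since we do not know that $\sim$ is closed.

\begin{proposition}\label{prop: solenoid}
The map $\pi\colon\sol\to\varprojlim(\limsp,\sh)$, $[w]\mapsto([w_{<n}])_{n\geq0}$, is a homeomorphism commuting with the shifts.
\end{proposition}

\begin{proof}
By \eqref{eq: ae} the map is well defined, and it is continuous and equivariant. Choose $N$ so that, for $|v|\leq R_0$, the first $N$ edges of $T\in X$ decide whether $T+v\in X$ and, if so, determine the first edge of $T+v$ and the vector $\sigma(T+v)-\sigma T$. For $x\in\FF^-$ take any $w\in\FF_\Z$ with $w_{<0}=x$, and put
\[
\Sigma(x)\coloneqq\{z_{<-N}\mid z\approx w\}.
\]
This set does not depend on $w$. Indeed, suppose that $z\approx w$ and $\tilde w_{<0}=x$, and put $v_n=z^{(n)}-w^{(n)}$. For $n\geq N$, the points $\tilde w^{(n)}+v_n$ lie in $X$, begin with the edge $z_{-n}$, and are mapped by $\sigma$ to $\tilde w^{(n-1)}+v_{n-1}$. They therefore define $\tilde z\approx\tilde w$ with $\tilde z_{<-N}=z_{<-N}$.

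By \eqref{eq: ae} and the transitivity of $\approx$, the set $\Sigma(x)$ is constant on $\sim$-classes. It contains $\sh^Nx$, and each of its elements is $\sim$-equivalent to $\sh^Nx$. The relation $y\in\Sigma(x)$ is closed, being a continuous image of the compact set $\approx$.

To prove surjectivity, take $([x_n])_n$ in the inverse limit. Choose $w^n\in\FF_\Z$ with $w^n_{<n}=x_n$, and let $w$ be a limit point. For $n\geq m+N$ we have $w^n_{<m+N}\sim x_{m+N}$, so $w^n_{<m}$ lies in the closed set $\Sigma(x_{m+N})$. Hence so does $w_{<m}$, and $w_{<m}\sim\sh^Nx_{m+N}\sim x_m$.

Now let $Z\subset\FF_\Z$ be closed and $\approx$-saturated, and let $w\notin Z$. The set
\[
Z_n=\{x\in\FF^-\mid z_{<n-N}\in\Sigma(x)\text{ for some }z\in Z\}
\]
is closed and $\sim$-saturated, and contains $z_{<n}$ for all $z\in Z$. If $w_{<n}\in Z_n$, then some point equivalent to $w$ agrees with a point of $Z$ at all indices below $n-N$. Were this so for every $n$, compactness would give $w\in Z$. So $w_{<n}\notin Z_n$ for some $n$. The complement of $Z_n$ then defines an open subset of the inverse limit which contains $\pi[w]$ and misses the image of $Z$. Thus $\pi$ is injective and closed.
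\end{proof}

\begin{proposition}\label{prop: beta}
Suppose that $\sigma$ is a parent map of an expanding homeomorphism $\Phi$. Then
\[
\beta(w)\coloneqq\lim_{n\to\infty}\Phi^{-n}w^{(n)}
\]
induces a conjugacy from $(\sol,\sh)$ to $(\Om,\Phi)$. In particular, expanding homeomorphisms with a common parent map are conjugate.
\end{proposition}

\begin{proof}
By \eqref{eq: shadow}, $|\Phi^{-m}w^{(m)}-\Phi^{-n}w^{(n)}|\leq\delta_n(C)$ for $m\geq n$. So the limit exists uniformly along leaves, and both $\beta(w)$ and $\beta(w)-w^{(0)}$ are continuous in $w$. We have $\beta\sh=\Phi\beta$ and $|\Phi^n\beta(w)-w^{(n)}|\leq C$ for all $n$. As $\Phi$ is expanding, $\sup_{n\geq0}|\Phi^nz-\Phi^nz'|<\infty$ only when $z=z'$. Hence $\beta(w)=\beta(w')$ exactly when $w\approx w'$.

Given $z\in\Om$, choose $T_n\in X$ within $\rho$ of $\Phi^nz$. For $0\leq m\leq n$, the point $\sigma^{n-m}T_n$ lies within $C+\sup_j\delta_j(\rho)$ of $\Phi^mz$. This leaves finitely many possibilities for each $m$. A diagonal argument gives $w$ with $\sup_{m\geq0}|w^{(m)}-\Phi^mz|<\infty$, and then $\beta(w)=z$.
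\end{proof}

\begin{proposition}\label{prop: necessary}
For any contracting structure, every homeomorphism $\sol\to\Om$ carries $\sh$ to an expanding homeomorphism.
\end{proposition}

\begin{proof}
Let $w\in\FF_\Z$. By (F2) and (F3), there is a clopen neighbourhood $U\subset X$ of $w^{(0)}$ such that distinct points of $U$ are more than $3R_0$ apart. The set $U^+=X\cap(U+B_{R_0})$ is clopen in $X$. The classes all of whose representatives $z$ have $z^{(0)}\in U^+$ form an open neighbourhood of $[w]$ in $\sol$.

On this neighbourhood, send $[z]$ to the unique point of $U$ within $R_0$ of $z^{(0)}$. This is independent of the representative, since two choices give points of $U$ at most $3R_0$ apart. It is therefore continuous, and so is constant on connected sets. By compactness there is $\delta>0$ such that $|z^{(0)}-z'^{(0)}|\leq2R_0$ whenever $[z]$ and $[z']$ lie in a connected subset of $\sol$ of diameter less than $\delta$.

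By (C) there is then a $k$ such that, for all these pairs, $(\sh^{-n}z,\sh^{-n}z')$ belongs to $K_{n-k}$, where
\[
K_j=\{(y,y')\mid |y^{(m)}-y'^{(m)}|\leq R_0\text{ for all }m\leq j\}.
\]
The compact sets $K_j$ decrease to $\approx$. So $\sh^{-n}$ shrinks the diameters of these connected sets to zero uniformly. Transfer this to $\Om$ and apply it to small balls in leaves. By (F1), we get $\delta_n(\ep)\to0$ for some $\ep>0$.
\end{proof}

It remains to describe the limit space geometrically.

\begin{definition}
An expanding homeomorphism $\Phi$ is a \textbf{curvilinear stone inflation} if each prototile $p$ has a finite set of tiles $\varphi(p)$ and a homeomorphism $\psi_p\colon\supp p\to\supp\varphi(p)$ such that
\[
x\in\supp p,\quad p-x\in T\quad\Longrightarrow\quad\varphi(p)-\psi_p(x)\subset\Phi T.
\]
It is \textbf{primitive} if, for some $n$, every $\varphi^n(p)$ contains a copy of every prototile. It is a \textbf{linear stone inflation} if all the $\psi_p$ are restrictions of one expansive linear map; we then call $\Om$ \textbf{self-affine}. The \textbf{Anderson--Putnam complex} is the quotient of $\bigsqcup_p\supp p$ by the equivalence relation generated by identifying points which coincide in some tiling.
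\end{definition}

\begin{proposition}\label{prop: tiles}
Let $\Phi$ be a local expanding homeomorphism. After an MLD change of tiles which keeps the punctures, some power of $\Phi$ is a curvilinear stone inflation. This power has a parent map giving a recurrent contracting structure whose limit space is the Anderson--Putnam complex, with $\sh$ induced by the inflation. If $\Om$ is repetitive, the inflation is primitive. If $\Phi(z+v)=\Phi z+Lv$ for a linear map $L$, it is linear.
\end{proposition}

\begin{proof}
Choose $\ep\leq1$ so that distinct points of $X$ are more than $4\ep$ apart. Replace $\Phi$ by a power with $\delta_1(\rho+1)\leq\ep$. Let $\sigma T$ be the point of $X$ nearest to $\Phi^{-1}T$, breaking ties lexicographically. By locality $\sigma$ is a parent map, and induction shows that \eqref{eq: shadow} holds with $C=\rho+1$. For $T\in X$ put
\[
A(T)\coloneqq\{\beta(w)\mid w^{(0)}=T\}\subset T+B_{\rho+1}.
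\]
These sets are compact in their leaves, they cover $\Om$, and $\Phi A(T)=\bigcup_{\sigma T'=T}A(T')$.

Suppose that $|\beta(w)-T|\leq\ep$ with $T\in X$. Since $|\Phi\beta(w)-w^{(1)}|\leq\rho+1$, we get $|\Phi^{-1}w^{(1)}-T|\leq2\ep$, and so $w^{(0)}=T$. Thus $T+B_\ep$ lies in $A(T)$ and meets no other $A(T')$. In particular $\sigma$ is onto.

It follows that each set $\Phi^{-n}(S+\operatorname{int}B_\ep)$ with $\sigma^nS=T$ is open in its leaf, lies in $A(T)$ and meets no other $A(T')$. By the definition of $\beta$, the union of these sets is dense in $A(T)$. Hence each $A(T)$ is the closure of its interior, and the interiors are disjoint.

Pass to a higher block presentation in which the type of $T$ determines its tile at the origin, the vectors $e'T-eT$, and the maps
\[
\gamma_e(v)=\Phi^{-1}(eT+v)-T,\qquad v\in B_{\rho+1},
\]
for all edges $e,e'$ which may be prepended to $T$. This is possible by recurrence and locality. Then
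\[
\alpha(w_{<0})\coloneqq w^{(0)}-\beta(w)=-\lim_{n\to\infty}\gamma_{w_{-1}}\circ\cdots\circ\gamma_{w_{-n}}(0)
\]
depends only on $w_{<0}$. So $T-A(T)$ is a set $A_p\subset\R^d$ depending only on the type $p$ of $T$.

Replace each $z\in\Om$ by the tiling with tiles $z-A(T)$, labelled by type, where $T$ runs over the points of $X$ in the leaf of $z$. This is an MLD change, with prototiles $A_p$ and the same punctures. The tiles belonging to the points $eT$ form $\varphi(p)$. Up to sign and translation, the inverses of the maps $\gamma_e$ fit together to give $\psi_p$. If $\Phi$ is linear, the $\psi_p$ are affine, and become linear after translating the sets $\varphi(p)$.

The supertile $\Phi^nA(T)$ contains $\Phi^nT+B_R$ as soon as $\delta_n(R)\leq\ep$. In the repetitive case it therefore contains a tile of every type once $n$ is large, which is primitivity.

The limit space is now identified as in \cite{WW}. The map $\alpha\colon\FF^-\to\bigsqcup_pA_p$ is a continuous surjection of compact Hausdorff spaces, hence a quotient map. By \eqref{eq: ae} and Proposition \ref{prop: beta}, $x\aeq y$ if and only if $\beta(xw)=\beta(yw')$ for some $w,w'$. This says exactly that the points $\alpha(x)$ and $\alpha(y)$ of their respective prototiles both lie over the origin in some tiling. So $\limsp$ is the Anderson--Putnam complex, and $\beta\sh=\Phi\beta$ identifies $\sh$ with the map induced by the inflation.
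\end{proof}

\begin{theorem}\label{thm: main}
For a tiling space $\Om$ with tiling semigroup $\TT$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\TT$ has a contracting self-similar structure whose limit solenoid is homeomorphic to $\Om$.
\item[(b)] $\Om$ has an expanding homeomorphism.
\end{enumerate}
Every expanding homeomorphism is conjugate to the shift on the limit solenoid of a recurrent contracting structure. If $\Om$ is repetitive, then \textup{(a)} and \textup{(b)} are also equivalent to each of the following.
\begin{enumerate}
\item[(c)] $\TT$ has a recurrent contracting self-similar structure.
\item[(d)] $\Om$ is MLD to a tiling space with a primitive curvilinear stone inflation.
\end{enumerate}
In that case the limit solenoid of every structure as in \textup{(c)} is homeomorphic to $\Om$. The structure and the inflation can be chosen so that the limit space is the Anderson--Putnam complex.
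\end{theorem}

\begin{proof}
Propositions \ref{prop: solenoid} and \ref{prop: necessary} show that (a) implies (b). Given an expanding homeomorphism, Lemma \ref{lem: discretise} and Theorem \ref{thm: parent} provide a recurrent contracting structure, and Propositions \ref{prop: solenoid} and \ref{prop: beta} provide the conjugacy. So (b) implies (a) and (c).

Now let $\Om$ be repetitive. By Theorem \ref{thm: realise}, the shift of any structure as in (c) is a parent map of a local expanding homeomorphism, so its limit solenoid is $\Om$. Proposition \ref{prop: tiles} then gives (d) and the statement on the limit space. Finally, (d) implies (b) by definition.
\end{proof}

\begin{remark}
The setting of \cite{WW} is the case in which $\Phi$ is already a linear stone inflation and $\sigma$ passes from a tile to the supertile containing it. Border forcing is the condition which allows the supertile inclusions themselves to serve as the edges in Proposition \ref{prop: markov}.
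\end{remark}

\section{Linearisation}\label{sec: linear}

Let $\Phi$ be an expanding homeomorphism of a repetitive tiling space, with parent map $\sigma$. By Theorem \ref{thm: realise} and its proof, $\Om$ is uniquely ergodic and the mean of $\sigma T'-\sigma T$ is the inverse of an expansive matrix $L$. We call $L$ the \textbf{mean expansion} of $\Phi$, and write $\lambda$ for its spectral radius. The mean defines a surjection $H^1\to(\R^d)^*$, and $\mean{\Phi^*a}=\mean aL$.

\begin{lemma}\label{lem: spectrum}
The space $H^1$ is finite-dimensional. Every eigenvalue of $\Phi^*$ on the kernel of the mean has modulus less than $\lambda$.
\end{lemma}

\begin{proof}
The operator $\Phi^*=(\sigma^*)^{-1}$ depends only on the parent map, and both claims may be checked on a power. So, by Theorem \ref{thm: realise}, we may assume that $\Phi$ and $\sigma$ are as constructed in Proposition \ref{prop: tiles}, with the tiles constructed there. For each vertex $p$ choose an edge $e_p$ with source $p$, and put $\iota T=e_pT$ for $T$ of type $p$. Then $\iota$ is a discretisation of $\Phi$.

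Put $r=4\rho+2$. Let $W$ be the finite-dimensional space of cocycles whose values at $(T,T+v)$, for $|v|\leq3\rho$, depend only on $v$ and $T\sqcap B_r$. We claim that any cocycle $a$ satisfies $(\iota^n)^*a\in W$ for large $n$. By the inflation rule and the connectedness of $B_r$, the patch $T\sqcap B_r$ determines the region $\Phi^n(T+B_r)$ and the tiles over it, relative to $\Phi^nT$. For $|v|\leq 3\rho$ it also determines the positions of $\iota^nT$ and $\iota^n(T+v)$. These two points are joined by a path in $\Phi^n(T+B_{r-1})$, whose $R$-neighbourhood lies in $\Phi^n(T+B_r)$ once $\delta_n(R)\leq1$. Summing $a$ along a chain following this path proves the claim. Thus any finite set of classes is carried into the image of $W$ by a power of the invertible map $\Phi^*$, and $\dim H^1\leq\dim W$.

Next let $a$ have mean zero. We show that, for some $\delta>0$,
\begin{equation}\label{eq: power}
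|a(T,T+v)|=O(1+|v|^{1-\delta}).
\end{equation}
In the notation of the proof of Lemma \ref{lem: smooth}, the leafwise integral $\phi(S)=\int\chi_SD$ is locally constant in $S\in X$. The integral of $D$ over a ball of radius $R$ differs by $O(R^{d-1})$ from the sum of $\phi$ over the points of $X$ in that ball.

The graph is primitive. So, by the Perron--Frobenius theorem, the average of $\phi$ over any fibre of $\sigma^n$ is $\bar\phi+O(\eta^n)$, for constants $\bar\phi$ and $\eta<1$. By (F4) these fibres have diameter $O(\Lambda^n)$ for some $\Lambda>1$. Choose $n$ with $\Lambda^n$ comparable to $\sqrt R$, and split the ball into fibres. The sum of $\phi-\bar\phi$ over the ball is then $O(\eta^nR^d+\Lambda^nR^{d-1})=O(R^{d-2\delta})$, for some $0<\delta<1/2$. Since $D$ has mean zero, $\bar\phi=0$. Taking $R=|v|^{1/2}$ in \eqref{eq: deviation} gives \eqref{eq: power}.

Finally, let $a$ be a complex cocycle of mean zero with $\iota^*a=\gamma a+\partial b$ and $|\gamma|\geq\lambda$. Then
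\[
\gamma^{-n}a(\iota^nT,\iota^nT')=a(T,T')+\partial b_n(T,T'),\qquad b_n=\sum_{j<n}\gamma^{-j-1}\,b\circ\iota^j.
\]
If $b$ depends only on the first $N$ edges, then so does each $b\circ\iota^j$. Hence $b_n$ converges to a locally constant function. The displacement of $\iota$ has mean $L$, so $|\iota^nT-\iota^nT'|=O((\lambda+\ep)^n)$ for fixed $(T,T')\in\GG$ and every $\ep>0$. By \eqref{eq: power}, the left-hand side tends to zero. So $a$ is a coboundary.
\end{proof}

\begin{theorem}\label{thm: linear}
Let $\Phi$ be an expanding homeomorphism of a repetitive tiling space, with mean expansion $L$. Some power of $\Phi$ is conjugate to a linear stone inflation if and only if there is a cocycle $a\colon\GG\to\R^d$ with
\begin{equation}\label{eq: split}
\mean a=I\qquad\text{and}\qquad\Phi^*[a]=L[a].
\end{equation}
Such a cocycle exists in each of the following cases:
\begin{enumerate}
\item all eigenvalues of $L$ have the same modulus;
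\item $L$ is diagonalisable over $\mathbb C$, and each eigenvalue has a Galois conjugate of modulus $\lambda$.
\end{enumerate}
In particular, for repetitive tilings of $\R$, the conditions of Theorem \ref{thm: main} hold if and only if $\Om$ is homeomorphic to a self-affine tiling space.
\end{theorem}

\begin{proof}
Suppose that \eqref{eq: split} holds, and take $F$ from Lemma \ref{lem: smooth} with $\ep=1/2$. For $T\in X$, the map $x\mapsto F(T,0)-F(T,-x)$ is a bi-Lipschitz homeomorphism of $\R^d$ fixing $0$. Apply it to the tiles of $T$, labelling each image by a large patch around the original tile, and call the result $H(T)$. By properties (1) and (2) of $F$, the formula
\[
H(T+v)=H(T)+F(T,v)-F(T,0)
\]
defines a homeomorphism onto a tiling space $\Om'$, with $H(X)=X'$. The displacement cocycle of $\Om'$ pulls back to a cocycle cohomologous to $a$.

Transport $\sigma$ to $X'$. By \eqref{eq: split} there is a locally constant $b$ with
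\[
\sigma T'-\sigma T=L^{-1}(T'-T)+b(T')-b(T).
\]
So $\Psi(T+v)=\sigma T-b(T)+L^{-1}v$ is a well-defined continuous self-map of $\Om'$. As in Theorem \ref{thm: realise}, it is a homeomorphism. Its inverse is linear, local and expanding, with parent map $\sigma$. By Proposition \ref{prop: beta} this inverse is conjugate to $\Phi$, and by Proposition \ref{prop: tiles} one of its powers is a linear stone inflation.

Conversely, let $H$ conjugate $\Phi^k$ to a linear stone inflation $\varphi$ with expansion $L'$. The cocycle $c(T,T')=T'-T$ of the target satisfies $\varphi^*[c]=L'[c]$, since a discretisation of $\varphi$ differs from $\varphi$ by a locally constant vector. The mean $B$ of $H^*c$ is invertible, and $BL^k=L'B$. So $a_0=B^{-1}H^*c$ has mean $I$ and $(\Phi^*)^k[a_0]=L^k[a_0]$. The class $\frac1k\sum_{j<k}L^{-j}(\Phi^*)^j[a_0]$ satisfies \eqref{eq: split}.

Condition \eqref{eq: split} says that the kernel of the mean has a $\Phi^*$-invariant complement in $H^1$. For $\gamma\in\mathbb C$, the mean maps the generalised eigenspace $H_\gamma$ of $\Phi^*$ onto that of $L$ acting on $(\mathbb C^d)^*$. By Lemma \ref{lem: spectrum} this is an isomorphism when $|\gamma|=\lambda$. That proves case (1).

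For case (2), note that the values of a cocycle span a finite-dimensional $\Q$-vector space. So $H^1$ is the real extension of the corresponding rational space, which $\Phi^*$ preserves. Galois conjugate eigenvalues of $\Phi^*$ therefore have the same Jordan structure. As $\Phi^*$ is semisimple on $H_\gamma$ when $|\gamma|=\lambda$, it is semisimple on $H_\gamma$ for every eigenvalue $\gamma$ of $L$. An invariant complement follows.
\end{proof}

If \eqref{eq: split} fails for $\Phi$, some unrelated homeomorphism of $\Om$ might still be linearisable. To exclude this we use an invariant of the space itself, in the spirit of \cite{Jul}.

\begin{lemma}\label{lem: complexity}
Let $\Om$ be a uniquely ergodic tiling space which is homeomorphic to a self-affine one. Then there are a cocycle $c\colon\GG\to\R^d$ of mean $I$ and ellipsoids $E_j$ centred at $0$ with the following properties.
\begin{enumerate}
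\item The inradius of $E_j$ tends to infinity, and $\log\diam E_j$ is negligible compared with it.
\item For large $j$ there is a partition of $X$ into $O(\vol E_j)$ classes such that $T+v\equiv_1T'+v$ whenever $T,T'$ lie in the same class, $T+v\in X$ and $c(T,T+v)\in E_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H\colon\Om\to\Om'$ be a homeomorphism with discretisation $\kappa$, and let $\varphi$ be a linear stone inflation of $\Om'$ with expansion $L'$. Let $B$ be the mean of $\kappa T'-\kappa T$. Put $c(T,T')=B^{-1}(\kappa T'-\kappa T)$ and $E_j=B^{-1}L'^jB_1$. Property (1) holds because $L'$ is expansive.

For $S\in X'$, the patch $S\sqcap L'^jB_2$ is determined by the translation class of $(\varphi^{-j}S)\sqcap B_2$ together with a choice of origin tile in its $j$-th inflation. By FLC and a volume count, there are $O(|\det L'|^j)$ such patches. Take $r$ from Lemma \ref{lem: continuation}, and partition $X$ according to $T\sqcap B_r$ and $\kappa T\sqcap L'^jB_2$.

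If $c(T,T+v)\in E_j$, follow by a chain the preimage under $H$ of the segment from $H(T)$ to $H(T+v)$. The resulting vectors $u_i$ lie within a bounded distance of $L'^jB_1$. So $-u_i+B_r\subset L'^jB_2$ for large $j$, and Lemma \ref{lem: continuation} gives (2).
\end{proof}

\section{Examples}\label{sec: examples}

We regard a free $\Z^d$-subshift as the discrete hull of a space of tilings by coloured unit cubes. The letter at $v$ is placed on the cube centred at $-v$, so that $T+v$ is the usual shift $S^vT$.

\subsection{A contracting structure which is not recurrent}

\begin{example}\label{ex: toeplitz}
We use a Toeplitz word of the kind studied in \cite{CK}. Define a self-map $P$ of $\{0,1\}^\Z$ by
\[
(Pz)_{5i}\cdots(Pz)_{5i+4}=1\,z_{2i}\,0\,z_{2i+1}\,0.
\]
It has a unique fixed point $z^*$, each letter of which repeats with period a power of $5$. So the orbit closure $Z$ of $z^*$ is minimal, and the $S^2$-orbit of $z^*$ is dense in it. Since $PS^2=S^5P$, we get $Z=\bigcup_{i=0}^4S^iP(Z)$.

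Every $z\in Z$ has both letters at even sites and at odd sites. Hence $Pz$ is constantly $1$ on exactly one residue class modulo $5$, and the union is disjoint. A period $n$ of $Pz$ gives a period $2n/5$ of $z$, so $Z$ has no periodic points.

The map $\sigma(S^iPz)=z$ is a morphism which multiplies distances by $2/5$, up to a bounded error. By Proposition \ref{prop: markov}, the tiling semigroup is self-similar and contracting.

The digits $i$ arising in the first $n$ applications of $\sigma$ are determined by a window of length $O((5/2)^n)$, and all $5^n$ strings of digits occur. So the number of words of length $R$, divided by $R$, tends to infinity. If the tiling space had an expanding homeomorphism, Theorem \ref{thm: linear} and Lemma \ref{lem: complexity} would contradict this. Thus recurrence cannot be dropped from Theorem \ref{thm: main}(c).\qed
\end{example}

\subsection{An inflation which cannot be made linear}
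Consider the primitive substitutions
\[
\theta(a)=(+1)\,a\,a\,a\,(-1)\quad(a=\pm1),\qquad\vartheta(b)=0\,b\,1\quad(b=0,1),
\]
with subshifts $Z_\theta$ and $Z_\vartheta$. Both are nonperiodic, hence recognisable \cite{Mos}. Each sequence thus decomposes uniquely into \textbf{level-$j$ blocks} $\theta^j(a)$ or $\vartheta^j(b)$, and we call $a$ or $b$ the type of the block. The letters of $\theta^j(a)$ sum to $3^ja$. The words $\vartheta^j(0)$ and $\vartheta^j(1)$ differ only in their central letter.

Call $\omega\in Z_\theta$ \textbf{regular} if each finite interval lies in a single block of some level. For regular $\omega$, the gap between $x$ and $x+1$ separates two level-$j$ blocks inside one level-$(j+1)$ block, for a unique $j$ which we call its level. Put $\xi_\omega(x)=3^ja$ if these are the second and third of the five blocks, where $a$ is the type of the larger block. Otherwise put $\xi_\omega(x)=0$. Define $f_\omega,g_\omega\colon\Z\to\Z$ by
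\[
f_\omega(0)=g_\omega(0)=0,\qquad f_\omega(x+1)-f_\omega(x)=\omega_x,\qquad g_\omega(x+1)-g_\omega(x)=\xi_\omega(x).
\]
Then $f_\omega(x)=o(|x|)$ uniformly and $f_{\theta\omega}(5x)=3f_\omega(x)$. With $(o_0,\dots,o_4)=(0,0,1,1,1)$, we have
\begin{equation}\label{eq: g}
g_{\theta\omega}(5x+i)=3g_\omega(x)+f_\omega(x)+o_i\omega_x,\qquad
g_{\theta^\ell\omega}(5^\ell x)=3^\ell g_\omega(x)+\ell\,3^{\ell-1}f_\omega(x).
\end{equation}
The first identity comes from the definition of $\xi$, and the second follows by induction.

For regular $\omega$ and $u\in Z_\vartheta$, define a configuration on $\Z^2$ by
\[
T_{\omega,u}(x,y)=\big(\omega_x,\ u(y-g_\omega(x))\big).
\]
Each column is thus a copy of $u$, raised by $g_\omega(x)$. The set $Y^0$ of these configurations is shift invariant, and we let $Y$ be its closure. For $d\geq2$, let $\Om_d$ be the tiling space with discrete hull $X=Y\times Z_\vartheta^{d-2}$.

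\begin{lemma}\label{lem: example}
The space $\Om_d$ is a repetitive tiling space, and its tiling semigroup has a recurrent contracting self-similar structure.
\end{lemma}

\begin{proof}
A period of a point of $Y$ is vertical, since $Z_\theta$ is nonperiodic. It is then zero, since every column lies in $Z_\vartheta$. Any finite window of $(\omega,\xi_\omega)$ is determined by its position in a block of a given level and type, so it occurs with uniformly bounded gaps in every regular sequence. Over such an occurrence, a finite pattern is determined by a finite word of $u$, which also has bounded gaps. Hence $Y$ is minimal.

For $T\in Y$ with first coordinate $\omega$, let $\Theta T$ have first coordinate $\theta\omega$. Let its column $5x+i$ be $\vartheta$ of column $x$ of $T$, raised by $f_\omega(x)+o_i\omega_x$. The map $\Theta$ is continuous and injective. By \eqref{eq: g} we have $\Theta T_{\omega,u}=T_{\theta\omega,\vartheta u}$, and directly from the definition
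\begin{equation}\label{eq: shear}
\Theta(T+(x,y))=\Theta T+(5x,\ 3y+f_\omega(x)).
\end{equation}
Recognisability of $\theta$ and $\vartheta$ shows that $Y$ is the disjoint union of the fifteen closed sets $\Theta Y+(i,j)$, where $0\leq i<5$ and $0\leq j<3$.

Put $\sigma(\Theta T+(i,j))=T$. By \eqref{eq: shear}, this is a morphism satisfying (R). It takes a displacement $(x,y)$ to a displacement $(x',y')$ with $|x'|\leq|x|/5+1$ and $|y'|\leq(|y|+|x'|)/3+1$, so (C) holds. Take the product with the desubstitution maps on the factors $Z_\vartheta$, and apply Proposition \ref{prop: markov}.
\end{proof}

The mean expansion is $\operatorname{diag}(5,3,\dots,3)$. By \eqref{eq: shear}, the cocycles $y$ and $f$ satisfy $\Phi^*y=3y+f$ and $\Phi^*f=3f$. This Jordan block is the source of the obstruction. We first show that there are no other large cocycles.

\begin{lemma}\label{lem: cocycles}
For every real cocycle $a$ of $\Om_d$ there is $\gamma\in\R$ such that
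\[
a(T,T+v)=\mean av+\gamma f_\omega(x)+O(\log(2+|v|)),
\]
uniformly over $T\in\{T_{\omega,u}\}\times Z_\vartheta^{d-2}$, regular $\omega$, $u\in Z_\vartheta$ and $v=(x,y,\dots)\in\Z^d$.
\end{lemma}

\begin{proof}
First let $d=2$, and let $\phi$ be a function on $Y$ depending only on the sites in $[-r,r]^2$. Outside one residue class modulo $3^j$, the sequence $u$ agrees with a shift of the periodic repetition of $\vartheta^j(0)$. So, outside at most $(2r+1)^2$ residue classes, $y\mapsto\phi(T_{\omega,u}+(0,y))$ agrees with a $3^j$-periodic function which, up to a shift, does not depend on $u$. Its sums over intervals of length $3^j$ are therefore
\begin{equation}\label{eq: vertical}
3^j\bar\phi(\omega)+O(1),
\end{equation}
where $\bar\phi(\omega)$ depends only on $(\omega,\xi_\omega)$ in $[-r,r]$. Its sums over intervals of any length $n$ are $n\bar\phi(\omega)+O(\log(2+n))$.

Apply this to $\phi_1(T)=a(T,T+(1,0))$ and $\phi_2(T)=a(T,T+(0,1))$. By the cocycle identity, sums of $\phi_2$ along adjacent columns differ by $O(1)$, so $\bar\phi_2$ is shift invariant. Every window occurs in every regular sequence, so $\bar\phi_2$ is constant. After subtracting a multiple of $y$ from $a$, we may assume that $a(T,T+(0,y))=O(\log(2+|y|))$.

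Given $x\geq1$, choose $j$ with $x\leq3^j<3x$. For $0\leq y<3^j$, the values $a(T,T+(x,0))$ and $a(T+(0,y),T+(x,y))$ differ by $O(\log(2+x))$. Averaging over $y$ and using \eqref{eq: vertical} gives
\[
a(T,T+(x,0))=\sum_{i=0}^{x-1}\bar\phi_1(S^i\omega)+O(\log(2+x)).
\]

The summand depends only on the window of radius $r$ about $i$. So its sum over a level-$j$ block of type $\pm1$ is $A_j\pm\Gamma_j+O(1)$, for some numbers $A_j,\Gamma_j$. Splitting a block into five gives $A_{j+1}=5A_j+O(1)$ and $\Gamma_{j+1}=3\Gamma_j+O(1)$. Hence $A_j=5^jA+O(1)$ and $\Gamma_j=3^j\gamma+O(1)$, for constants $A$ and $\gamma$. An interval of length $x$ is a union of $O(\log(2+x))$ blocks, so the sum above is $Ax+\gamma f_\omega(x)+O(\log(2+x))$. Negative $x$ follows by exchanging the endpoints. The linear part is the mean, because $f_\omega(x)=o(|x|)$.

For $d>2$, fixing a point of $Z_\vartheta^{d-2}$ restricts $a$ to one of finitely many cocycles on $Y$. Shifting that point changes the restriction by a bounded function. By minimality, all the restrictions therefore have the same coefficients. In each extra direction, the argument for \eqref{eq: vertical} gives a linear term with logarithmic error. Its slope is a locally constant, shift invariant function of the other factors, hence constant.
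\end{proof}

For integers $m,n\geq1$ and real numbers $t,\gamma$, put
\[
Q_\omega=\{(x,y)\in\Z^2\mid 0\leq x<5^m,\ |y-tx-\gamma f_\omega(x)|\leq3^n\}.
\]
Let $p(m,n,t,\gamma)$ be the number of distinct restrictions $T_{\omega,u}|_{Q_\omega}$, as $\omega$ and $u$ vary. By \eqref{eq: g}, following the shear of $g_\omega$ would require $\gamma$ to be about $m/3$. The next lemma shows that regions with a fixed amount of shear always carry too many patterns.

\begin{lemma}\label{lem: count}
Fix $C>0$. Then $p(m,n,t,\gamma)/(5^m3^n)\to\infty$ as $m,n\to\infty$, uniformly over $|\gamma|\leq C(1+|t|)$.
\end{lemma}

\begin{proof}
By passing to subsequences, it suffices to treat two cases.

\emph{Case 1: $n-m\to\infty$.} Iterating recognisability gives a constant $k_0$ such that a word of length $3^n$ in $Z_\vartheta$ determines the positions of the blocks of level $n-k_0$. Apply this in each column. A pattern on $Q_\omega$ then determines, modulo $3^{n-k_0}$, both the position of the blocks of $u$ and the numbers $\xi_\omega(x)$ for $0\leq x<5^m-1$.

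For each $j$ with $m\leq j<n-k_0$ and each $x_0$ with $0\leq x_0<5^m-1$, there is a regular $\omega$ with $\xi_\omega(x_0)=3^j$. All other gaps in the window have level less than $m$. So distinct pairs $(j,x_0)$ give distinct data, and each can be combined with any position of the blocks of $u$. Therefore
\[
p\geq(n-k_0-m)(5^m-1)3^{n-k_0},
\]
as required.

\emph{Case 2: $n-m$ is bounded above.} Fix a regular $\omega$. The pattern on $Q_\omega$ records exactly the letters of $u$ in the set
\[
I_\omega=\Z\cap\bigcup_{0\leq x<5^m}\big[G(x)-3^n,\ G(x)+3^n\big],\qquad G(x)=tx+\gamma f_\omega(x)-g_\omega(x).
\]
For each $i\in\Z$, two points of $Z_\vartheta$ differ exactly at $i$; they are limits of the words $\vartheta^j(0)$ and $\vartheta^j(1)$ centred at $i$. So the differences of the restrictions $u|_{I_\omega}$ span $\R^{I_\omega}$, and there are more than $|I_\omega|$ restrictions. Also $Z_\theta$ has more than $5^m$ words of length $5^m$, and different words give different patterns. It thus suffices to show that $|I_\omega|/3^n\to\infty$ uniformly in $\omega$.

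Fix $k\geq2$ and put $\ell=m-1-k$. The interval $[0,5^m)$ contains a whole block of level $m-1$. Let $x_i$, for $0\leq i<5^k$, be the first sites of its level-$\ell$ blocks, and let $f'(i)$ be the sum of the types of the first $i$ of these blocks. By \eqref{eq: g},
\[
G(x_i)-G(x_0)=3^\ell\big(t'i+\gamma'f'(i)+O_k(1)\big),\qquad t'=(5/3)^\ell t,\quad\gamma'=\gamma-\ell/3.
\]
The quantity $\Lambda=|t'|+|\gamma'|$ tends to infinity uniformly. Indeed $|\gamma'|\geq\ell/3-2C$ if $|t|\leq1$, and $|t'|\geq(5/3)^\ell$ otherwise.

The walk $i\mapsto t'i+\gamma'f'(i)$ has steps of size at most $\Lambda$. Over the first and last fifths of the block, which have types $+1$ and $-1$, it changes by $5^{k-1}t'\pm3^{k-1}\gamma'$. One of these numbers has modulus at least $3^{k-1}\Lambda$. So, for $0\leq i<5^k$, the walk takes at least $J=(3^{k-1}-1)/2$ values which are mutually at least $\Lambda$ apart.

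Since $n-\ell$ is bounded above, the corresponding values $G(x_i)$ are more than $2\cdot3^n$ apart once $m$ is large. Hence $|I_\omega|\geq J3^n$. As $k$ was arbitrary, the proof is complete.
\end{proof}

\begin{theorem}\label{thm: counter}
For every $d\geq2$, the repetitive tiling space $\Om_d$ satisfies the equivalent conditions of Theorem \ref{thm: main}, but is not homeomorphic to any self-affine tiling space.
\end{theorem}

\begin{proof}
The first claim is Lemma \ref{lem: example}, and $\Om_d$ is uniquely ergodic by Theorem \ref{thm: realise}. Suppose that the second claim fails. Take $c$ and $E=E_j$ from Lemma \ref{lem: complexity}, with $j$ large. By Lemma \ref{lem: cocycles} there is $\eta\in\R^d$, independent of $j$, with
\[
c(T,T+v)=v+f_\omega(x)\eta+O(\log(2+|v|))\qquad\text{on }Y^0\times Z_\vartheta^{d-2}.
\]
If $v+f_\omega(x)\eta\in\frac12E$, then $|v|=O(\diam E)$. The error term is then negligible compared with the inradius of $E$, so $c(T,T+v)\in E$. Thus all configurations in the class of $T$ agree with $T$ at every such site $v$.

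Let $E'$ be the projection of $E$ to the $(x,y)$-plane, and let $E''$ be its section by $x=y=0$. Then $\vol E\leq\vol E'\cdot\vol E''$, where $\vol E''=1$ if $d=2$. Write
\[
E'=\{(x,y)\mid(x/R_1)^2+((y-tx)/R_2)^2\leq1\}.
\]
Its area is $\pi R_1R_2$, and both $R_1$ and $R_2$ tend to infinity with $j$. Put $\gamma=t\eta_1-\eta_2$, so that $|\gamma|\leq|\eta|(1+|t|)$. Choose $m$ and $n$ maximal with $5^m\leq\ep R_1$ and $3^n\leq\ep R_2$, where $\ep=\frac18(1+|\eta|)^{-1}$.

For $(x,y)\in Q_\omega$, the point $(x,y)+f_\omega(x)(\eta_1,\eta_2)$ lies in $\frac14E'$. By rounding the other coordinates, we find $v\in\Z^d$ above $(x,y)$ with $v+f_\omega(x)\eta\in\frac12E$. So the class of $T$ determines $\omega$ on $[0,5^m)$, hence $Q_\omega$, and it determines the pattern $T_{\omega,u}|_{Q_\omega}$.

The class also determines $T$ at the integer points of $\frac12E''$. In each extra factor it therefore determines a word whose length is comparable to the corresponding coordinate projection of $E''$. There are more than $N$ words of length $N$ in $Z_\vartheta$, and the product of the lengths of these projections is at least $\vol E''$.

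The factors vary independently, so the number of classes is at least a constant multiple of $p(m,n,t,\gamma)\vol E''$. Since $5^m3^n$ is comparable to $\vol E'$, Lemma \ref{lem: count} shows that this number is not $O(\vol E)$. This contradicts Lemma \ref{lem: complexity}.
\end{proof}

\begin{remark}
By Proposition \ref{prop: tiles}, Theorem \ref{thm: counter} also excludes linear substitutions which are not stone inflations, and in particular pseudo-self-affine tilings. In the plane, Theorem \ref{thm: linear} guarantees linearisation unless $L$ has two real eigenvalues which have different moduli and are not Galois conjugate. The space $\Om_2$, with $L=\operatorname{diag}(5,3)$, shows that this exception is needed.
\end{remark}

\end{document}
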